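\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cmax}{C_{\textnormal{max}}}

\title{Diverse Schedules on Unrelated Machines by Flow Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding $k$ schedules on unrelated machines that have small makespan and large total pairwise Hamming distance. Bruchhold, Mnich, Tammemaa, Weber, Xefteris, and Zondervan (2026) gave a polynomial-time algorithm that, for a feasible target~$T$, finds $k$ schedules of makespan at most $T+p_{\max}\le 2T$ that are at least as diverse as any $k$ schedules of makespan at most~$T$. Their proof combines iterative relaxation of a linear program, a slot construction, bipartite edge coloring, and an averaging argument.

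We give a shorter proof of the same theorem that needs none of these four tools. We solve the linear program once and read its solution as a flow in a network where each machine is a path. Pushing flow around cycles then both rounds the solution and splits it into schedules. The error in the makespan is at most the length of one path.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the scheduling problem $R\|\Cmax$, each of $n$ jobs must be placed on one of $m$ machines, and job~$j$ takes time~$p_{ij}$ if it is placed on machine~$i$. The goal is to minimize the \emph{makespan}, which is the largest total processing time on a machine. Lenstra, Shmoys, and Tardos~\cite{LST} showed how to find a schedule of makespan at most~$2T$ in polynomial time whenever one of makespan at most~$T$ exists.

A planner who expects the requirements to change may prefer to choose among several good schedules. Bruchhold et al.~\cite{BMTWXZ} therefore asked for $k$ schedules that disagree on as many jobs as possible. Their main theorem says that the factor~$2$ suffices for this task as well: one can efficiently find $k$ schedules of makespan at most~$2T$ whose total disagreement is at least that of any $k$ schedules of makespan at most~$T$. We show that this theorem follows from one elementary rounding step for network flows.

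\subsection{Our contributions}

Let $J$ be the set of jobs and $M$ the set of machines, and give each job a weight $w_j\ge0$. As in~\cite{BMTWXZ}, the \emph{max-sum diversity} of schedules $\sigma_1,\dots,\sigma_k\colon J\to M$ is
\[
 d_\Sigma(\sigma_1,\dots,\sigma_k)
 \;=\;\sum_{1\le a<b\le k}\ \sum_{j\in J} w_j\,\mathbf 1[\sigma_a(j)\ne\sigma_b(j)] \enspace .
\]
We reprove the main theorem of~\cite[Section~4.2]{BMTWXZ} at full strength, including its additive makespan bound. The hardness results and the max-min algorithms of that paper are separate results, and we do not treat them.

\medskip\noindent\textbf{Theorem~\ref{thm:main} (Informal).}
\emph{If the target~$T$ may be exceeded by the largest eligible processing time, then the best max-sum diversity at target~$T$ can be matched in time polynomial in $k$ and the input size.}

\paragraph*{The earlier proof.}
The diversity is determined by the \emph{multiplicities}, which record how many of the schedules put each job on each machine. Bruchhold et al.\ optimize fractional multiplicities by a linear program (LP) and then proceed in two stages. The first stage makes the multiplicities integral by iterative relaxation. It repeatedly computes an extreme point and uses a rank argument to find a load constraint that can be dropped. The second stage groups job copies into slots and applies K\H{o}nig's edge-coloring theorem. Both stages increase the loads, and an averaging argument over the slots shows that the two errors add up to at most one processing time.

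\paragraph*{Our proof.}
We keep the LP and replace both stages. We represent each machine by a path that the jobs enter in order of nonincreasing processing time. The LP solution becomes a flow~$x$, and a schedule becomes an integral flow. Before rounding anything, we fix the arc capacities $u=\lceil x/k\rceil$. A one-line computation shows that \emph{every} schedule within these capacities satisfies the makespan bound, so the rest of the proof can ignore processing times. We round $x$ to an integral flow within the capacities~$ku$, and we use the same rounding step to split this flow into $k$ schedules within the capacities~$u$. Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Step} & \textbf{Bruchhold et al.~\cite{BMTWXZ}} & \textbf{This paper}\\
\midrule
Solving the LP & Extreme point in every iteration & One optimal solution\\
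Integral multiplicities & Iterative relaxation, rank argument & Pushing around cycles (Lemma~\ref{lem:rounding})\\
Splitting into schedules & Slots, K\H{o}nig's theorem & The same step again (Lemma~\ref{lem:splitting})\\
Makespan bound & Two errors, averaging over slots & Length of a path (Lemma~\ref{lem:load})\\
\bottomrule
\end{tabular}
\caption{The tools used in the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

\subsection{Related work}

Theorem~\ref{thm:main} and the LP are due to Bruchhold et al.~\cite{BMTWXZ}, whose proof is the only earlier one we know. The techniques that we substitute are classical. Our contribution is to combine them in one network whose capacities come directly from the fractional solution.

Sorting the jobs of each machine so that rounding costs only one job is the idea behind the slots of Shmoys and Tardos~\cite{ST}. We use it in the form of constraints on the prefixes of the sorted list, as Budish, Che, Kojima, and Milgrom~\cite{BCKM} do in their utility guarantee for random allocations. Knuth~\cite{Knuth} also rounds prefix sums by means of flows. Lemma~\ref{lem:rounding} is the textbook cycle argument for the integrality of flows, which also underlies pipage rounding~\cite{AS}. Lemma~\ref{lem:splitting} is a special case of the decomposition theorem of Baum and Trotter~\cite{BT}, and we prove it by the usual induction, as in Kaibel, Onn, and Sarrabezolles~\cite{KOS}.

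The strategy of optimizing multiplicities and then decomposing them was used by Kaibel et al.~\cite{KOS} for totally unimodular systems and by Hanaka et al.~\cite{HKKLO} for diverse shortest paths and bipartite matchings. These results do not cover load constraints, which in general are not totally unimodular. Replacing the load constraints by the capacities~$u$ removes this obstacle.

\section{Preliminaries}
\label{sec:preliminaries}

All processing times~$p_{ij}$, all weights~$w_j$, and the target~$T$ are nonnegative rationals. A schedule $\sigma\colon J\to M$ puts load $L_i(\sigma)=\sum_{j:\,\sigma(j)=i}p_{ij}$ on machine~$i$ and has makespan $\Cmax(\sigma)=\max_i L_i(\sigma)$. The target~$T$ is \emph{feasible} if some schedule has makespan at most~$T$. In that case, $\OPT_k^\Sigma(T)$ is the largest value of $d_\Sigma$ on $k$ such schedules, which need not be distinct.

A pair $(i,j)$ is \emph{eligible} if $p_{ij}\le T$, and $p_{\max}\le T$ is the largest processing time of an eligible pair. A schedule of makespan at most~$T$ uses only eligible pairs. From now on, all schedules, variables, and sums are restricted to these pairs. Floors, ceilings, and inequalities of vectors are taken coordinatewise.

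The only result that we use without proof is the polynomial-time solvability of linear programming: given a feasible and bounded LP with rational data, one can compute a rational optimal solution in polynomial time~\cite{Khachiyan}.

\section{Max-sum diversity}
\label{sec:max-sum}

This section proves the following theorem.

\begin{theorem}[Bruchhold et al.~\cite{BMTWXZ}]
\label{thm:main}
Given an integer $k\ge2$ and a feasible target~$T$, one can compute schedules $\sigma_1,\dots,\sigma_k$ with
\[
 \Cmax(\sigma_a)\le T+p_{\max}\le 2T\quad\text{for all $a$}
 \qquad\text{and}\qquad
 d_\Sigma(\sigma_1,\dots,\sigma_k)\ge\OPT_k^\Sigma(T)
\]
in deterministic time polynomial in $k$ and the input size.
\end{theorem}

Section~\ref{subsec:lp} sets up the LP, and Section~\ref{subsec:network} builds the network. Sections~\ref{subsec:rounding} and~\ref{subsec:splitting} show how to round and decompose flows, and Section~\ref{subsec:proof} puts the steps together.

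\subsection{The linear program}
\label{subsec:lp}

Consider $k$ schedules, and let $\mu_{ij}$ of them put job~$j$ on machine~$i$. Then there are $\mu_{ij}(k-\mu_{ij})$ pairs of schedules in which exactly one member puts $j$ on~$i$. A pair that disagrees on~$j$ is counted in this way for exactly two machines. Let $\varphi\colon[0,k]\to\mathbb R$ equal $s(k-s)/2$ at each integer~$s$ and be affine between consecutive integers. Then
\begin{equation}
\label{eq:diversity}
 d_\Sigma(\sigma_1,\dots,\sigma_k)=D(\mu),
 \qquad\text{where}\qquad
 D(x)=\sum_{i,j}w_j\,\varphi(x_{ij}) \enspace .
\end{equation}
The following program is the multiplicity LP of~\cite{BMTWXZ} in different variables:
\begin{equation}
\label{lp}\tag{LP}
\begin{aligned}
 \text{maximize}\quad D(x)\qquad\text{subject to}\qquad
 \textstyle\sum_i x_{ij}&=k &&\forall j\in J,\\
 \textstyle\sum_j p_{ij}x_{ij}&\le kT &&\forall i\in M,\\
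 x&\ge0 \enspace .
\end{aligned}
\end{equation}
Since $\varphi$ is concave, it is the minimum of $k$ affine functions. As $w_j\ge0$, we obtain an ordinary LP of polynomial size by replacing each $\varphi(x_{ij})$ with a variable that is bounded above by these $k$ functions of~$x_{ij}$. The multiplicities of any $k$ schedules of makespan at most~$T$ are feasible. Hence an optimal solution~$x$ exists and satisfies
\begin{equation}
\label{eq:relaxation}
 D(x)\ge\OPT_k^\Sigma(T) \enspace .
\end{equation}

\subsection{Representing machines by paths}
\label{subsec:network}

The network has a node for each job, a node~$v_{ij}$ for each eligible pair, and a sink~$t$. There is an arc from $j$ to each~$v_{ij}$. For each machine~$i$, a directed path~$P_i$ visits the nodes~$v_{ij}$ in order of nonincreasing~$p_{ij}$, with ties broken arbitrarily, and ends in~$t$. In total there are at most $2mn$ arcs.

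Place $v_{ij}$ at height~$p_{ij}$ and $t$ at height~$0$, and let the \emph{length} $\ell_e\ge0$ of an arc $e\in P_i$ be its drop in height (Figure~\ref{fig:network}). The part of~$P_i$ from $v_{ij}$ to~$t$ then has length~$p_{ij}$, and the whole path has length at most~$p_{\max}$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.62cm,>=stealth,
  vertex/.style={draw,circle,inner sep=0pt,minimum size=7mm,font=\small}]
 \node[vertex] (j1) at (-2.6,7) {$1$};
 \node[vertex] (j2) at (-2.6,4) {$2$};
 \node[vertex] (j3) at (-2.6,2) {$3$};
 \node[vertex] (v1) at (0,7) {$v_{i1}$};
 \node[vertex] (v2) at (0,4) {$v_{i2}$};
 \node[vertex] (v3) at (0,2) {$v_{i3}$};
 \node[vertex] (t) at (0,0) {$t$};
 \draw[->] (j1) -- node[above] {$x_{i1}$} (v1);
 \draw[->] (j2) -- node[above] {$x_{i2}$} (v2);
 \draw[->] (j3) -- node[above] {$x_{i3}$} (v3);
 \draw[->,thick] (v1) -- node[right=3mm] {length $3$, flow $x_{i1}$} (v2);
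 \draw[->,thick] (v2) -- node[right=3mm] {length $2$, flow $x_{i1}+x_{i2}$} (v3);
 \draw[->,thick] (v3) -- node[right=3mm] {length $2$, flow $x_{i1}+x_{i2}+x_{i3}$} (t);
\end{tikzpicture}
\caption{The path of a machine~$i$ on which jobs $1,2,3$ take times $7,4,2$. Summing length times flow along the path gives $7x_{i1}+4x_{i2}+2x_{i3}$. The other machines are not drawn.}
\label{fig:network}
\end{figure}

For $r\in\{1,\dots,k\}$, an \emph{$r$-flow} is a nonnegative vector~$x$ on the arcs such that every job sends out $r$ units and flow is conserved at every~$v_{ij}$. We write $x_{ij}$ for the flow on the arc from $j$ to~$v_{ij}$. Each $v_{ij}$ has just one outgoing arc, so any nonnegative values $x_{ij}$ with $\sum_i x_{ij}=r$ for all~$j$ extend to a unique $r$-flow. In this way we regard solutions of~\eqref{lp} as $k$-flows, and we identify schedules with integral $1$-flows. The $x_{ij}$ units that enter $P_i$ at~$v_{ij}$ travel a distance of~$p_{ij}$, so every $r$-flow satisfies
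\begin{equation}
\label{eq:load}
 \sum_j p_{ij}x_{ij}\;=\;\sum_{e\in P_i}\ell_e x_e \enspace .
\end{equation}

\begin{lemma}[Makespan bound]
\label{lem:load}
Let $x$ be feasible for~\eqref{lp}. Every schedule~$\sigma$ with $\sigma_e\le\lceil x_e/k\rceil$ on all arcs~$e$ has makespan at most $T+p_{\max}$.
\end{lemma}
\begin{proof}
Applying~\eqref{eq:load} to $\sigma$ and to~$x$ gives, for every machine~$i$,
\[
 L_i(\sigma)\;=\;\sum_{e\in P_i}\ell_e\sigma_e
 \;\le\;\frac1k\sum_{e\in P_i}\ell_e x_e+\sum_{e\in P_i}\ell_e
 \;\le\;T+p_{\max} \enspace . \qedhere
\]
\end{proof}

\subsection{Rounding a flow}
\label{subsec:rounding}

\begin{lemma}[Flow rounding]
\label{lem:rounding}
Given a rational $r$-flow~$x$, one can compute in polynomial time an integral $r$-flow~$y$ with $\lfloor x\rfloor\le y\le\lceil x\rceil$ and $D(y)\ge D(x)$.
\end{lemma}
\begin{proof}
Let $B$ be the box of all vectors between $\lfloor x\rfloor$ and $\lceil x\rceil$. By the definition of~$\varphi$, the function~$D$ is affine on~$B$. We start with $y=x$ and maintain an $r$-flow $y\in B$.

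The net outflow of every node is an integer, namely $r$, $0$, or $-rn$. Thus no node is incident to exactly one arc with nonintegral flow. If $y$ is not integral, these arcs therefore contain a cycle when directions are ignored. Traverse the cycle, adding~$\delta$ on forward arcs and subtracting~$\delta$ on backward arcs. This preserves all net outflows. The values of~$\delta$ that keep $y$ in~$B$ form a closed bounded interval around~$0$. Since $D$ is affine in~$\delta$, we can move to one end of this interval without decreasing~$D$.

The move makes some arc of the cycle integral and changes no arc that was already integral. Hence $y$ is integral after at most $2mn$ moves. If $q$ is a common denominator of the entries of~$x$, all flow values remain multiples of~$1/q$, so their encoding length stays polynomial.
\end{proof}

\subsection{Decomposing a flow into schedules}
\label{subsec:splitting}

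\begin{lemma}[Flow decomposition]
\label{lem:splitting}
Let $u$ be an integral vector on the arcs, and let $y$ be an integral $r$-flow with $y\le ru$. Using $r-1$ applications of Lemma~\ref{lem:rounding}, one can write $y=\sigma_1+\dots+\sigma_r$ with schedules $\sigma_a\le u$.
\end{lemma}
\begin{proof}
For $r=1$, take $\sigma_1=y$. For $r\ge2$, use Lemma~\ref{lem:rounding} to round the $1$-flow $y/r$ to a schedule~$\sigma_r$. Both $u$ and $y$ are integral upper bounds on~$y/r$, so $\sigma_r\le u$ and $\sigma_r\le y$. Therefore $y-\sigma_r$ is an integral $(r-1)$-flow, and
\[
 y-\sigma_r\;\le\;y-\lfloor y/r\rfloor\;=\;\lceil (r-1)\,y/r\rceil\;\le\;(r-1)u \enspace .
\]
Now apply induction to $y-\sigma_r$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}}
\label{subsec:proof}

\begin{proof}
Compute an optimal solution~$x$ of~\eqref{lp}, regard it as a $k$-flow, and put $u=\lceil x/k\rceil$. Round $x$ to an integral $k$-flow~$\mu$ by Lemma~\ref{lem:rounding}. Since $ku$ is an integral upper bound on~$x$, we have $\mu\le ku$. Lemma~\ref{lem:splitting} then gives schedules $\sigma_1,\dots,\sigma_k\le u$ with sum~$\mu$.

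By Lemma~\ref{lem:load}, each of these schedules has makespan at most $T+p_{\max}$. Their multiplicities are the numbers~$\mu_{ij}$, so \eqref{eq:diversity}, Lemma~\ref{lem:rounding}, and~\eqref{eq:relaxation} yield
\[
 d_\Sigma(\sigma_1,\dots,\sigma_k)\;=\;D(\mu)\;\ge\;D(x)\;\ge\;\OPT_k^\Sigma(T) \enspace .
\]
The algorithm solves one LP and rounds $k$ flows, which takes time polynomial in $k$ and the input size.
\end{proof}

\paragraph*{A sharper load guarantee.}
In each output schedule~$\sigma$, every nonempty machine~$i$ meets the original target once its longest job is removed. Indeed, consider the first job along~$P_i$ that $\sigma$ assigns to~$i$. It is a longest job on~$i$, and its unit of flow passes through every arc of~$P_i$ that $\sigma$ uses. Removing it leaves flow $\max\{\sigma_e-1,0\}\le x_e/k$ on each arc $e\in P_i$. As in~\eqref{eq:load}, the remaining load is therefore at most $\frac1k\sum_{e\in P_i}\ell_e x_e\le T$.

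\section{Future work}

Bruchhold et al.~\cite{BMTWXZ} ask whether the makespan and the \emph{smallest} pairwise distance can both be approximated within constant factors when $k$ is part of the input. Our proof does not answer this question, because it does not control which pairs of schedules disagree on a job. However, Lemma~\ref{lem:splitting} works with any integral $1$-flow between $\lfloor y/r\rfloor$ and $\lceil y/r\rceil$. It would be interesting to know whether this freedom can be used to spread the distances evenly over the pairs.

\begin{thebibliography}{10}

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: A new method of constructing algorithms with proven performance guarantee.
\emph{Journal of Combinatorial Optimization}, 8(3):307--328, 2004.

\bibitem{BT}
S.~Baum and L.~E. Trotter, Jr.
Integer rounding and polyhedral decomposition for totally unimodular systems.
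In \emph{Optimization and Operations Research}, Lecture Notes in Economics and Mathematical Systems 157, pages 15--23. Springer, 1978.

\bibitem{BMTWXZ}
S.~Bruchhold, M.~Mnich, K.~Tammemaa, M.~Weber, M.~Xefteris, and B.~Zondervan.
Diverse schedules for makespan minimization on unrelated machines.
arXiv:2610.28514, 2026.

\bibitem{BCKM}
E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom.
Designing random allocation mechanisms: Theory and applications.
\emph{American Economic Review}, 103(2):585--623, 2013.

\bibitem{HKKLO}
T.~Hanaka, Y.~Kobayashi, K.~Kurita, S.~W. Lee, and Y.~Otachi.
Computing diverse shortest paths efficiently: A theoretical and experimental study.
In \emph{Proceedings of AAAI}, 2022. arXiv:2112.05403.

\bibitem{KOS}
V.~Kaibel, S.~Onn, and P.~Sarrabezolles.
The unimodular intersection problem.
\emph{Operations Research Letters}, 43(6):592--594, 2015. arXiv:1502.04301.

\bibitem{Khachiyan}
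L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem{Knuth}
D.~E. Knuth.
Two-way rounding.
\emph{SIAM Journal on Discrete Mathematics}, 8(2):281--290, 1995.

\bibitem{LST}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem{ST}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62:461--474, 1993.

\end{thebibliography}

\end{document}
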